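\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={(\arabic*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\W{\mathcal{W}}
\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathcal{P}}
\def\eps{\varepsilon}
\def\Cay{\operatorname{Cay}}
\def\Gal{\operatorname{Gal}}
\def\Tr{\operatorname{Tr}}

\title{Diameter-2 graphs of every large order\\ with no triangle or $K_{2,t}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Write $\W_t$ for the class of $\{C_3,K_{2,t}\}$-free graphs of diameter $2$ that are not stars.
Wood conjectured that $\W_t$ is always finite.
Eberhard, Taranchuk, and Timmons refuted this for every $t\ge3$, with examples whose orders form a sparse set.
We prove that (1) $\W_{322}$ contains a graph of every sufficiently large order, (2) the graphs in $\W_3$ realize at least $c\sqrt N$ of the orders up to $N$, and include a second infinite family that is closer to the Moore bound, and (3) $\W_5$ contains infinitely many Cayley graphs.
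The first result uses ten cubic curves in $\FF_p^2$, and the other two use fields of characteristic $2$.
\end{abstract}

\section{Introduction}

A graph that is not complete has \emph{diameter} $2$ if every two nonadjacent vertices have a common neighbor.
It is \emph{$\{C_3,K_{2,t}\}$-free} if adjacent vertices have no common neighbor and no two vertices have as many as $t$.
Stars satisfy both conditions trivially, and $\W_t$ denotes the class of all other graphs that do.
Thus $\W_2\subseteq\W_3\subseteq\cdots$.

The members of $\W_2$ are the Moore graphs of diameter $2$, and by the theorem of Hoffman and Singleton~\cite{HS} there are only finitely many.
Wood conjectured that the same holds for each $\W_t$.
Devillers et al.~\cite{Devillers} investigated the conjecture and found millions of members of $\W_3$, the largest having $120$ vertices.
It was disproved by Eberhard, Taranchuk, and Timmons~\cite{ETT}, whose main theorem is the following.

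\begin{thm}[\cite{ETT}]\label{ETTThm}
If $q=2^{2e-1}$ with $e\ge3$, then $\W_3$ contains a graph of order $2q^2+2q+1$.
\end{thm}

They also found regular graphs of order $2^{2^e-1}$ in $\W_5$, and Cayley graphs of order $p^2$ in $\W_7$ for primes $p\equiv11\pmod{12}$.
We know of no other infinite families.
Altogether these account for $o(\sqrt N)$ of the orders up to $N$, which leaves open whether Wood's conjecture might hold for most orders.
Our main result is that, once $t$ exceeds an absolute constant, it fails at every large order.

\begin{thm}\label{MainThm}
For every sufficiently large integer $n$, the class $\W_{322}$ contains a graph of order $n$.
\end{thm}

The proof starts from a Cayley graph on $\FF_p^2$ defined by cubic curves, in the spirit of the graph defined by two parabolas in~\cite{ETT}.
The advantage of cubics is that certain unions of five parallel lines become independent dominating sets.
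Each of these sets can serve as the neighborhood of an extra vertex, and there are enough of them to fill the gap between one admissible prime and the next.

For $t=3$ we do not reach all orders.
We can, however, raise the number of known orders up to $N$ from a multiple of $\log N$ to a multiple of $\sqrt N$, and we find a new family.

\begin{thm}\label{SecondThm}
Let $q=2^{2e-1}$ with $e\ge1$.
\begin{enumerate}
\item $\W_3$ contains a graph of order $n$ whenever $2q^2+q\le n\le 2q^2+2q+1$.
\item $\W_3$ contains a graph of order $3q^2+q$ in which $q+1$ vertices have degree $3q-1$ and all others have degree $2q$ or $2q+1$.
\end{enumerate}
\end{thm}

Part (1) is a small variation on the construction in~\cite{ETT}.
Part (2) needs a three-layer analogue of the crooked graphs used there.
Its graphs have average degree about $\sqrt{4n/3}$, compared with $\sqrt{2n}$ in Theorem~\ref{ETTThm} and $\sqrt n$ for a Moore graph.

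Our last result strengthens both of the remaining theorems of~\cite{ETT}.
It lowers $t$ from $7$ to $5$ for Cayley graphs, and it gives regular members of $\W_5$ of many more orders.

\begin{thm}\label{ThirdThm}
For every odd $m\ge1$, the class $\W_5$ contains a Cayley graph of $\ZZ_4^m$.
\end{thm}

\section{Cubic curves}

The proof of Theorem~\ref{MainThm} depends on choosing parameters for which many polynomials over $\FF_p$ have no root.
We first show that the resulting conditions on quadratic characters are consistent (Lemma~\ref{signs}), then realize them (Lemma~\ref{primes}), and then build the graphs.

Let $s_1,\dots,s_5$ be indeterminates.
Indices are read modulo $5$, and a linear form in $s_1,\dots,s_5$ is identified with its vector of coefficients.
Put
\[
d_i=s_i-s_{i+1},\qquad g_i=s_i+s_{i+1},\qquad R=\{d_1,\dots,d_5,g_1,\dots,g_5\}.
\]
We picture the $s_i$ as the vertices of a pentagon and say that $d_i$ and $g_i$ \emph{lie on edge $i$}.
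Any three distinct members of $R$ are linearly independent.

Since $\sum_i d_i=0$, there are forms $T_j,\kappa_j$ ($j\in\ZZ_5$) with $T_0=0$ and
\begin{equation}\label{kappa}
\kappa_j-d_{2j}=T_j,\qquad \kappa_j+d_{2j}=T_{j+1}.
\end{equation}
We have $\kappa_{j+1}-\kappa_j=d_{2j}+d_{2j+2}$ and $\kappa_{j+2}-\kappa_j=d_{2j}+2d_{2j+2}+d_{2j+4}$.
So every difference $\kappa_i-\kappa_j$ with $i\ne j$ lies, up to sign, in the set $\Delta$ of the ten cyclic shifts of
\[
\delta_1=(1,-1,1,-1,0)\quad\text{and}\quad\delta_2=(1,-2,2,-1,0).
\]

Consider the following products, where $r,r',r''\in R$ are distinct and $\delta\in\Delta$:
\begin{enumerate}[label=(\Alph*)]
\item $(2r+r')(2r-r')$,
\item $H(r,r',r'')=(r+r'+r'')(r+r'-r'')(r-r'+r'')(r-r'-r'')$,
\item $(\delta+r)(\delta-r)$.
\end{enumerate}
Note that $H$ is symmetric in its arguments.
Let $\Lambda$ be the set of all the displayed linear factors, taken up to sign.
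Each has a coefficient equal to $\pm1$, so distinct members of $\Lambda$ are not proportional.
No product has a repeated factor.
Given $\eps:\Lambda\to\{\pm1\}$, the \emph{sign} of a product is the product of the values of $\eps$ on its factors.

\begin{lem}\label{signs}
There is a function $\eps:\Lambda\to\{\pm1\}$ for which all products of type {\rm(A)} have sign $+1$ and all products of types {\rm(B)} and {\rm(C)} have sign $-1$.
\end{lem}

\begin{proof}
We begin with a provisional choice of $\eps$.
Give the value $-1$ to the images, under all ten symmetries of the pentagon, of
\begin{gather*}
(1,-1,0,0,0),\quad(1,0,-1,0,0),\quad(3,1,0,0,0),\quad(2,1,1,0,0),\\
(2,-1,1,0,0),\quad(1,-2,1,0,0),\quad(1,-1,1,-1,0),\quad(1,1,-1,1,0),\\
(2,-1,2,-1,0),\quad(1,-2,2,-2,1),\quad(1,-2,2,-2,-1),
\end{gather*}
and to the cyclic shifts (only) of the two \emph{exceptional} forms $(1,0,2,-1,0)$ and $(1,-1,3,-1,0)$.
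As always, forms are taken up to sign.
Every other form gets the value $+1$.
Thus $\eps$ is invariant under rotations, and it is invariant under reflections except on the images of the exceptional forms.

\smallskip\noindent
\emph{Step 1: type {\rm(C)}.}
By rotating we may assume $\delta\in\{\delta_1,\delta_2\}$.
The reflection $(x_1,\dots,x_5)\mapsto(x_4,x_3,x_2,x_1,x_5)$ negates $\delta_1$ and $\delta_2$, and it exchanges edge $1$ with edge $3$ and edge $4$ with edge $5$.
This leaves the twelve cases below, in which a star marks the value $-1$.
\[
\begin{array}{c|ll|ll}
r&\delta_1+r&\delta_1-r&\delta_2+r&\delta_2-r\\\hline
d_1&(2,-2,1,-1,0)&(0,0,1,-1,0)^*&(2,-3,2,-1,0)&(0,-1,2,-1,0)^*\\
g_1&(2,0,1,-1,0)&(0,-2,1,-1,0)^*&(2,-1,2,-1,0)^*&(0,-3,2,-1,0)\\
d_2&(1,0,0,-1,0)^*&(1,-2,2,-1,0)&(1,-1,1,-1,0)^*&(1,-3,3,-1,0)\\
g_2&(1,0,2,-1,0)^*&(1,-2,0,-1,0)&(1,-1,3,-1,0)^*&(1,-3,1,-1,0)\\
d_4&(1,-1,1,0,-1)^*&(1,-1,1,-2,1)&(1,-2,2,0,-1)&(1,-2,2,-2,1)^*\\
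g_4&(1,-1,1,0,1)^*&(1,-1,1,-2,-1)&(1,-2,2,0,1)&(1,-2,2,-2,-1)^*
\end{array}
\]
Each pair contains exactly one star.
Images of the exceptional forms occur only in the row of $g_2$, for which the reflection is not needed.
Hence all products of type (C) have sign $-1$.

\smallskip\noindent
\emph{Step 2: products of types {\rm(A)} and {\rm(B)} involving both forms on some edge.}
Up to rotation, those of type (A) are $(3s_1-s_2)(s_1-3s_2)$ and $(3s_1+s_2)(s_1+3s_2)$, and both have sign $+1$.
Those of type (B) are
\[
H(g_i,d_i,r)=(4s_i^2-r^2)(4s_{i+1}^2-r^2),
\]
where we may assume that $r\in\{d_3,g_3\}$ and $i\ne3$.
For either choice of $r$, the signs of $(2s_i+r)(2s_i-r)$ for $i=1,\dots,5$ are $+,-,+,+,-$.
Consecutive signs differ except when $i=3$, so these products have sign $-1$.

\smallskip\noindent
\emph{Step 3: the remaining products of types {\rm(A)} and {\rm(B)}.}
Here the forms involved lie on distinct edges.
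Define the \emph{weight} of a form to be the sum of the absolute values of its coefficients.
Each factor is a signed sum of three members of $R$, so it has weight at most $6$, with equality exactly when there is no cancellation.
At most three edges of a pentagon form a forest, so each of our products has a factor of weight $6$.

Such a factor determines the product.
Indeed, the incidence matrix of a $5$-cycle is invertible, so the absolute values of the coefficients tell us how often each edge is used, and their signs then distinguish $d_i$ from $g_i$.
The factors in Step 2 have weight at most $4$.
Therefore, if a product has a factor of weight $6$ that occurs in no product of type (C), we can change $\eps$ on that factor to give the product the required sign, without affecting any other product.

The four entries of weight $6$ in the cases $(\delta_2,g_1)$ and $(\delta_2,g_2)$ of the table are not cancellation-free sums of three members of $R$.
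Up to sign and symmetry, the other entries of weight $6$ are
\[
2d_1+d_3,\qquad 2d_2-g_5,\qquad d_1+d_3-g_4,\qquad d_1+d_3-d_4,\qquad d_1-d_2+d_3.
\]
(The entry $(1,-2,2,0,-1)=-(2d_2+d_5)$ is an image of the first.)
They belong to five products, no two of which are related by a symmetry.
None of the first three products is fixed by a nontrivial symmetry, so each of them has only one factor of weight $6$ that occurs in type (C).
They have the further factors $2d_1-d_3$, $2d_2+g_5$, and $d_1-d_3+g_4$ of weight $6$, so they and their images can be corrected as above.

The last two products are $H(d_1,d_3,d_4)$ and $H(d_1,d_2,d_3)$, whose factors are respectively
\begin{gather*}
(1,-1,1,0,-1)^*,\quad(1,-1,1,-2,1),\quad(1,-1,-1,2,-1),\quad(1,-1,-1,0,1);\\
(1,0,0,-1,0)^*,\quad(1,0,-2,1,0),\quad(1,-2,2,-1,0),\quad(1,-2,0,1,0).
\end{gather*}
Both products already have sign $-1$.
So do their images, since these factors have coefficient sum $0$ and the exceptional forms do not.
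\end{proof}

We need two discriminants.
If $r,r'\ne0$ and $r^2\ne r'^2$, then the cubic
\[
F_{r,r',\beta}(X)=\frac{X^3}{r^2}+\frac{(1-X)^3}{r'^2}-\beta
\]
has critical points $r/(r\pm r')$ and critical values $(r\pm r')^{-2}-\beta$.
Hence
\begin{equation}\label{disc1}
\operatorname{disc}F_{r,r',\beta}=-27\,(r^{-2}-r'^{-2})^2\bigl(\beta-(r+r')^{-2}\bigr)\bigl(\beta-(r-r')^{-2}\bigr).
\end{equation}
We also have
\begin{equation}\label{disc2}
\operatorname{disc}(X^3-3X-2\gamma)=-108(\gamma^2-1).
\end{equation}

\begin{lem}\label{primes}
There are integer values of $s_1,\dots,s_5$ and a set $\PP$ of primes $p\equiv5\pmod{12}$, of positive natural density among all primes, such that the following statements hold in $\FF_p$ for every $p\in\PP$.
\begin{enumerate}
\item The members of $R\cup\Delta$ are nonzero, and those of $R$ have distinct squares.
\item For all $r,r',r''\in R$, not necessarily distinct, the system
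\[
u+u'+u''=0,\qquad u^3/r^2+u'^3/r'^2+u''^3/r''^2=0
\]
has no solution with $uu'u''\ne0$.
\item For all $\delta\in\Delta$ and $r\in R$, the cubic $X^3-3X-2\delta/r$ has no root.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K=\QQ(s_1,\dots,s_5)$.
Let $\mathcal F\subset K[X]$ consist of the cubics in (3), together with one cubic $F_{r,r',1/r''^2}$ for each $3$-subset $\{r,r',r''\}$ of $R$.
All of them are irreducible over $K$, by Gauss's lemma and the linear independence of the forms involved.
Indeed, $rX^3-3rX-2\delta$ is linear in $\delta$, while $r''^2F_{r,r',0}(X)-1$ is irreducible as a quadratic in $r''$ because $F_{r,r',0}$ has odd degree.

By \eqref{disc1} and \eqref{disc2}, the discriminant of each $f\in\mathcal F$ is, up to a square, $-3$ times the corresponding product of type (B) or (C).
These square classes are distinct.
This is because the factors of a product, together with their negatives, are the vertices of a parallelepiped, and its edges recover $\pm r,\pm r',\pm r''$ or $\pm\delta,\pm r$.

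Let $M$ be generated over $K$ by $\sqrt{-1}$, $\sqrt{-3}$, and $\sqrt\ell$ for $\ell\in\Lambda$.
The radicands are independent modulo squares, so $\Gal(M/K)=\{\pm1\}^{|\Lambda|+2}$.
Let $L$ be the splitting field of $\mathcal F$ over $M$.
All the discriminants are squares in $M$, so $\Gal(L/M)$ is a subgroup of $\prod_{f\in\mathcal F}A_3\cong\FF_3^{\mathcal F}$.
Its projection to each coordinate is onto, since $[M:K]$ is prime to $3$.
It is invariant under $\Gal(M/K)$, which acts on the coordinates through distinct characters with values $\pm1$.
It is therefore the direct sum of its projections, that is, the whole of $\prod_f A_3$.

Take $\eps$ from Lemma~\ref{signs}, and choose $\sigma\in\Gal(L/K)$ that fixes $\sqrt{-1}$, negates $\sqrt{-3}$, and multiplies each $\sqrt\ell$ by $\eps(\ell)$.
Then $\sigma$ fixes the square root of every product of type (A), and of the discriminant of every $f\in\mathcal F$.
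So $\sigma$ permutes the roots of each $f$ evenly.
After multiplying by an element of $\Gal(L/M)$, we may assume that it acts as a $3$-cycle on the roots of each $f$.

By Hilbert's irreducibility theorem, we can specialize the $s_i$ to integers so that the Galois group and its action on all these roots are unchanged, and so that any given finite set of nonzero polynomials in the $s_i$ stays nonzero.
By Chebotarev's theorem, the primes whose Frobenius class contains $\sigma$ have positive natural density.
(See~\cite{FJ,Serre} for these two theorems.)
Discard finitely many of these primes, so that (1) holds and the cubics remain separable, and call the resulting set $\PP$.
For $p\in\PP$, the element $-1$ is a square in $\FF_p$ and $-3$ is not, whence $p\equiv5\pmod{12}$.
Moreover, every product of type (A) is a nonzero square, and no $f\in\mathcal F$ has a root in $\FF_p$.
This gives (3).

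The system in (2) is homogeneous and symmetric in the three pairs of variables, so we may reorder them and take $(u,u',u'')=(X,1-X,-1)$.
If $r,r',r''$ are distinct, a solution is a root of a member of $\mathcal F$.
If $r=r'=r''$, the equation becomes $3X(1-X)=0$, so $uu'=0$.
If $r=r'\ne r''$, it becomes $3(2X-1)^2=(4r^2-r''^2)/r''^2$, which is impossible because the right side is a nonzero square and $3$ is a nonsquare.
\end{proof}

From now on, fix $s_1,\dots,s_5$ and $p\in\PP$ as in Lemma~\ref{primes}, and regard all our forms as elements of $\FF_p$.
An irreducible cubic over $\FF_p$ has a nonzero square as its discriminant.
Since $(-3)^5$ is a nonsquare, we obtain the following principle.
\begin{quote}
$(\ast)$\quad If the discriminants of five cubics over $\FF_p$ multiply to $(-3)^5$ times a square (possibly zero), then one of the cubics has a root in $\FF_p$.
\end{quote}
A similar device, in which related quadratic characters force one of several equations to be solvable, appears in Ruzsa's construction of a thin basis from three parabolas~\cite{Ruzsa}.

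Define $G_p=\Cay(\FF_p^2,S)$, where $S$ is the symmetric set
\[
S=\{(u,u^3/r^2):u\in\FF_p\setminus\{0\},\ r\in R\}.
\]

\begin{lem}\label{base}
The graph $G_p$ is triangle-free and has diameter $2$, and any two of its vertices have at most $290$ common neighbors.
\end{lem}

\begin{proof}
There are no triangles, by Lemma~\ref{primes}(2).
Let $(a,b)\ne(0,0)$.
The common neighbors of $(0,0)$ and $(a,b)$ correspond to solutions of
\begin{equation}\label{paths}
u^3/r^2+(a-u)^3/r'^2=b\qquad(r,r'\in R,\ u\ne0,a).
\end{equation}
For each of the $90$ ordered pairs with $r\ne r'$, this is a cubic in $u$.
For each of the $10$ pairs with $r=r'$, it is a nontrivial equation of degree at most $2$.
So there are at most $290$ solutions.

Suppose now that also $(a,b)\notin S$.
Then the condition $u\ne0,a$ in \eqref{paths} is automatic.
If $a=0$, any pair $r\ne r'$ gives a solution, since cubing permutes $\FF_p$.
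If $a\ne0$, put $u=aX$ and $\beta=b/a^3$, and consider the five cubics $F_{g_i,d_i,\beta}$.
By \eqref{disc1}, the $i$th discriminant is a square times
\[
-3\bigl(\beta-(2s_i)^{-2}\bigr)\bigl(\beta-(2s_{i+1})^{-2}\bigr).
\]
Each bracket appears twice as $i$ runs over $\ZZ_5$, so $(\ast)$ provides a solution.
\end{proof}

For $\mu\in\FF_p\setminus\{0\}$ and $\theta\in\FF_p$, let $D_{\mu,\theta}\subset\FF_p^2$ be the union of the five parallel lines
\[
y=3\mu^2x+2\mu^3(\theta+\kappa_j)\qquad(j\in\ZZ_5).
\]

\begin{lem}\label{lines}
The set $D_{\mu,\theta}$ is independent in $G_p$, and every vertex outside it has between $1$ and $150$ neighbors in it.
\end{lem}

\begin{proof}
Given a vertex $v=(x,y)$, define $\eta$ by $y=3\mu^2x+2\mu^3(\theta+\eta)$.
Writing $u=\mu rX$, we find that $v+(u,u^3/r^2)$ lies on the $j$th line exactly when
\begin{equation}\label{meet}
X^3-3X=2(\kappa_j-\eta)/r.
\end{equation}
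The neighbors of $v$ on that line come from the roots $X\ne0$.
So $v$ has at most $5\cdot10\cdot3=150$ neighbors in $D_{\mu,\theta}$.

Suppose $v\in D_{\mu,\theta}$, say $\eta=\kappa_i$.
For $j=i$, equation \eqref{meet} has no nonzero root, since $3$ is a nonsquare.
For $j\ne i$ it has no root at all, by Lemma~\ref{primes}(3) (replace $X$ by $-X$ if necessary).
Thus $D_{\mu,\theta}$ is independent.

Suppose $v\notin D_{\mu,\theta}$, so that $X=0$ is never a root.
Take $r=d_{2j}$ in \eqref{meet}.
By \eqref{disc2} and \eqref{kappa}, the discriminant is a square times $-3(\eta-T_j)(\eta-T_{j+1})$.
By $(\ast)$, there is a root for some $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Given $n$, let $p$ be the largest member of $\PP$ with $p^2\le n$.
Since $\PP$ has positive natural density, the ratio of its consecutive members tends to $1$.
So for large $n$ we have $n-p^2\le p(p-1)/42$.

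Let $U$ contain one element from each pair $\{\mu,-\mu\}$ in $\FF_p\setminus\{0\}$.
The set $\{\kappa_j:j\in\ZZ_5\}$ has at most $21$ differences, counting $0$.
We can therefore greedily choose $\Theta\subset\FF_p$, with $|\Theta|\ge p/21$, whose elements give pairwise disjoint translates of this set.
For fixed $\mu$, the sets $D_{\mu,\theta}$ with $\theta\in\Theta$ are then pairwise disjoint.

Choose any $n-p^2$ of the pairs $(\mu,\theta)\in U\times\Theta$.
For each, add to $G_p$ a new vertex joined to all of $D_{\mu,\theta}$.
The new vertices with a given value of $\mu$ form a \emph{class}, and we add the edges of a spanning star within each nonempty class.
The resulting graph $G$ has order $n$ and is not a star.
Each old vertex has at most one neighbor in each class.

A triangle in $G$ cannot contain exactly zero or one new vertices, by Lemmas~\ref{base} and~\ref{lines}.
It cannot contain exactly two, because adjacent new vertices belong to the same class and so share no old neighbor.
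It cannot contain three, because stars are triangle-free.

It remains to count common neighbors.
Two new vertices in the same class are at distance at most $2$ and have at most one common neighbor.
Two new vertices in different classes have exactly $25$, since their lines have different slopes.
By Lemma~\ref{lines}, a new vertex and an old vertex are at distance at most $2$ and have at most $150+1$ common neighbors.

Finally, two old vertices with difference $(a,b)\ne(0,0)$ are at distance at most $2$ by Lemma~\ref{base}.
If both lie in $D_{\mu,\theta}$, then
\[
b=3\mu^2a+2\mu^3(\kappa_i-\kappa_j)
\]
for some $i,j$.
The case $i=j$ allows at most one $\mu\in U$.
Otherwise $\mu$ or $-\mu$ is a root of one of the ten cubics $2\delta X^3+3aX^2-b$ with $\delta\in\Delta$, which allows at most $30$ more.
Each class contributes at most one common neighbor, so the total is at most $290+31=321$.
Hence $G\in\W_{322}$.
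\end{proof}

\section{Crooked graphs}

Throughout this section $q=2^{2e-1}$.
The \emph{crooked graph} associated with $x\mapsto x^3$ on $\FF_q$ is due to de Caen, Mathon, and Moorhouse~\cite{deCaen}, and was generalized by Bending and Fon-Der-Flaass~\cite{Bending}.
We use the following properties from those papers.
The graph is triangle-free, and its vertex set is partitioned into independent sets $I_1,\dots,I_{2q}$ of size $q$, called \emph{fibers}.
The edges between any two fibers form a perfect matching.
Two nonadjacent vertices in different fibers have exactly two common neighbors.
Because of the matchings, these two neighbors lie in different fibers, and two vertices in the same fiber have no common neighbor.

\begin{proof}[Proof of Theorem~\ref{SecondThm}(1)]
Following~\cite{ETT}, add a vertex $v_j$ joined to $I_j$ for each $j$.
Adding one more vertex, joined to every $v_j$, gives the graph of order $2q^2+2q+1$ constructed there; that argument uses only the properties above, so it applies for all $e\ge1$.
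Instead, we join $v_1$ to $v_2,\dots,v_{2q}$ and delete an arbitrary subset of $I_1$.
The order can then be any integer from $2q^2+q$ to $2q^2+2q$.

No triangle is created, since the fibers are independent and disjoint.
Two surviving nonadjacent vertices in different fibers keep at least one of their two common neighbors and gain none.
Two vertices of $I_j$ have the single common neighbor $v_j$.
Two of the vertices $v_2,\dots,v_{2q}$ have the single common neighbor $v_1$.
Finally, let $x\in I_k$ and $j\ne k$.
Then $v_j$ and $x$ have at most one common neighbor in $I_j$, and exactly one if $j\ne1$.
Their only other possible common neighbor is $v_k$, and it is one if $j=1$.
So the graph lies in $\W_3$.
\end{proof}

For the second part we need a different graph.
On $\FF_q$, put
\[
Q(x)=x^3,\qquad B(x,y)=Q(x+y)+Q(x)+Q(y)=x^2y+xy^2.
\]
Since $q$ is an odd power of $2$, the map $Q$ is a permutation and $\Tr(1)=1$, where $\Tr$ is the absolute trace.
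This has two consequences.
\begin{enumerate}[label=(\alph*)]
\item For each $h$, the map $c\mapsto B(h,c)+Q(c)=Q(c+h)+Q(h)$ is a permutation.
\item If $h=a+b\ne0$, then $c\mapsto B(h,c)$ is two-to-one onto the hyperplane $\{y:\Tr(y/h^3)=0\}$, and $Q(a)+Q(b)=Q(h)+B(h,a)$ lies outside this hyperplane.
\end{enumerate}
Let $\Gamma$ have vertex set $\{1,2,3\}\times\FF_q\times\FF_q$.
For $i\le j$, join distinct vertices $(i,a,\alpha)$ and $(j,b,\beta)$ when
\begin{equation}\label{three}
\alpha+\beta=B(a,b)+
\begin{cases}
0&\text{if }(i,j)=(1,1)\text{ or }(3,3),\\
Q(a)&\text{if }(i,j)=(1,2),\\
Q(a)+Q(b)&\text{if }(i,j)=(2,3).
\end{cases}
\end{equation}
There are no edges with $(i,j)=(2,2)$ or $(1,3)$.
The first coordinate of a vertex is its \emph{layer}, and the sets $I_{i,a}=\{(i,a)\}\times\FF_q$ are the \emph{fibers}.
Each fiber is independent, and any two fibers are joined by a perfect matching or by no edges.

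\begin{lem}\label{layers}
The graph $\Gamma$ is triangle-free.
Two nonadjacent vertices have exactly one common neighbor if they are in different layers, exactly two if they are in different fibers of the same layer, and none if they are in the same fiber.
\end{lem}

\begin{proof}
Temporarily put a loop at each vertex of layers $1$ and $3$.
This amounts to dropping the word ``distinct'' from the definition of $\Gamma$.
A common neighbor $(k,c,\gamma)$ of two distinct vertices $(i,a,\alpha)$ and $(j,b,\beta)$ is determined by $k$ and $c$.

If $i\ne j$, only one layer $k$ is possible: $k=1,2,3$ for $\{i,j\}=\{1,2\},\{1,3\},\{2,3\}$ respectively.
Adding the two instances of \eqref{three} eliminates $\gamma$ and leaves an equation of the form
\[
B(a+b,c)+Q(c)=\text{a quantity independent of }c.
\]
By (a), it has exactly one solution.

If $i=j$, two layers $k$ are possible, and they lead to the equations
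\[
\alpha+\beta=B(a+b,c)\qquad\text{and}\qquad\alpha+\beta=B(a+b,c)+Q(a)+Q(b).
\]
When $a\ne b$, (b) shows that one of these has two solutions and the other has none.
When $a=b$, neither has a solution.

This proves the stated counts for nonadjacent vertices, which loops do not affect.
An edge between different layers has one looped end, and an edge within a layer has two.
These ends already account for all the common neighbors just counted, so no edge of $\Gamma$ lies in a triangle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SecondThm}(2)]
Modify $\Gamma$ in three ways.
Add a spanning star within each fiber $I_{2,a}$.
For each $a\in\FF_q$, add a vertex $u_a$ joined to $I_{1,a}\cup I_{3,a}$.
Finally, add a spanning star on $\{u_a:a\in\FF_q\}$.
The resulting graph has order $3q^2+q$.
Vertices in layers $1$ and $3$ have degree $2q$, the leaves of the stars have degree $2q+1$, and the $q+1$ centers have degree $3q-1$.

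Each set $I_{1,a}\cup I_{3,a}$ is independent, these sets are disjoint, and two vertices in the same fiber have no common neighbor in $\Gamma$.
Hence no triangle has been created.
We check that nonadjacent vertices have one or two common neighbors.

Two vertices in the same fiber now have exactly one, either $u_a$ or the center of a star.
Two vertices in different fibers of the same layer still have two.
A vertex in layer $1$ and a vertex in layer $3$ had one, and can gain only some $u_a$.
A vertex $x$ in layer $1$ or $3$ and a vertex in $I_{2,b}$ had one, and can gain only the unique neighbor of $x$ in $I_{2,b}$.

The vertex $u_a$ has exactly two common neighbors with any vertex in layer $2$, one in $I_{1,a}$ and one in $I_{3,a}$.
With a vertex of $I_{i,b}$, where $i\in\{1,3\}$ and $b\ne a$, it has one in $I_{i,a}$ and possibly also $u_b$.
Two nonadjacent vertices $u_a,u_b$ have only the center of their star.
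Thus the graph lies in $\W_3$.
\end{proof}

\section{Cayley graphs}

The graphs in Theorem~\ref{ThirdThm} are a characteristic-$2$ counterpart of the parabola graphs of~\cite{ETT}.
The group is the additive group of the Galois ring of characteristic $4$, and the connection set consists of the nonzero Teichm\"uller elements and their negatives.
This configuration is well known from the $\ZZ_4$-linear Preparata codes of Hammons et al.~\cite{Hammons}, who studied a closely related bipartite coset graph.
Our contribution here is only to observe that it gives members of $\W_5$.

\begin{proof}[Proof of Theorem~\ref{ThirdThm}]
Let $q=2^m$, and make $\FF_q^2$ an abelian group by setting
\[
(x,y)\oplus(x',y')=(x+x',\,y+y'+xx').
\]
Doubling sends $(x,y)$ to $(0,x^2)$, so this group is isomorphic to $\ZZ_4^m$.
The inverse of $(u,0)$ is $(u,u^2)$, so the set
\[
A=\{(u,iu^2):u\in\FF_q\setminus\{0\},\ i\in\FF_2\}
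\]
is symmetric.
For $(a,b)\ne(0,0)$, we count the solutions of $(u,iu^2)\oplus(w,jw^2)=(a,b)$, at first allowing $u$ or $w$ to be zero.

If $a=0$, then $u=w$ and $b=(i+j+1)u^2$.
This forces $i=j$, and there are exactly two solutions, both with $u\ne0$.

If $a\ne0$, write $u=az$ and $w=a(z+1)$.
For $(i,j)=(1,0),(0,1),(0,0),(1,1)$, the equation becomes respectively
\[
b/a^2=z,\qquad b/a^2=z+1,\qquad b/a^2=z^2+z,\qquad b/a^2=z^2+z+1.
\]
The first two equations have one solution each.
Since $m$ is odd, $\Tr(1)=1$, so one of the last two has two solutions and the other has none.
There are thus four solutions in all.
If $(a,b)\in A$, then $b/a^2\in\FF_2$ and all four have $z\in\FF_2$, so none is a sum of two elements of $A$.
If $(a,b)\notin A$, then none has $z\in\FF_2$, so all four are such sums.

The Cayley graph with connection set $A$ is therefore triangle-free, and its nonadjacent vertices have two or four common neighbors.
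It lies in $\W_5$.
\end{proof}

\section{Further remarks}

Since $K_{2,n-2}\in\W_{n-1}$ for $n\ge4$, Theorem~\ref{MainThm} implies that there is a single $t$ for which $\W_t$ contains graphs of all orders $n\ge4$.
We have not estimated the point beyond which Theorem~\ref{MainThm} applies, nor tried to optimize the constant $322$.

The best possible statement would be that $\W_3$ contains a graph of every large order.
We have neither proved nor disproved this, and the orders in Theorem~\ref{SecondThm} still have density zero.
Our method cannot give it as it stands, because $(\ast)$ guarantees a root of one cubic among several but places no useful limit on the total number of roots.

The question in~\cite{ETT} of whether $\W_3$ contains infinitely many regular graphs also remains open, as does the same question for $\W_4$.
Theorem~\ref{SecondThm}(2) does lower the limiting ratio of maximum to minimum degree, from $2$ in the graphs of Theorem~\ref{ETTThm} to $3/2$.

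\begin{thebibliography}{9}

\bibitem{Bending}
T.~D. Bending and D.~Fon-Der-Flaass,
Crooked functions, bent functions, and distance regular graphs,
\emph{Electron. J. Combin.} 5 (1998), R34.

\bibitem{deCaen}
D.~de Caen, R.~Mathon, and G.~E. Moorhouse,
A family of antipodal distance-regular graphs related to the classical Preparata codes,
\emph{J. Algebraic Combin.} 4 (1995), 317--327.

\bibitem{Devillers}
A.~Devillers, N.~Kam\v{c}ev, B.~McKay, P.~\'O Cath\'ain, G.~Royle, G.~Van de Voorde, I.~Wanless, and D.~R. Wood,
Triangle-free graphs with diameter 2,
arXiv:2406.00246.

\bibitem{ETT}
S.~Eberhard, V.~Taranchuk, and C.~Timmons,
Examples of diameter-2 graphs with no triangle or $K_{2,t}$,
arXiv:2508.19646.

\bibitem{FJ}
M.~D. Fried and M.~Jarden,
\emph{Field Arithmetic}, 3rd ed., Springer, 2008.

\bibitem{Hammons}
A.~R. Hammons, Jr., P.~V. Kumar, A.~R. Calderbank, N.~J.~A. Sloane, and P.~Sol\'e,
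The $\ZZ_4$-linearity of Kerdock, Preparata, Goethals, and related codes,
\emph{IEEE Trans. Inform. Theory} 40 (1994), 301--319.

\bibitem{HS}
A.~J. Hoffman and R.~R. Singleton,
On Moore graphs with diameters 2 and 3,
\emph{IBM J. Res. Develop.} 4 (1960), 497--504.

\bibitem{Ruzsa}
I.~Z. Ruzsa,
A just basis,
\emph{Monatsh. Math.} 109 (1990), 145--151.

\bibitem{Serre}
J.-P. Serre,
Quelques applications du th\'eor\`eme de densit\'e de Chebotarev,
\emph{Publ. Math. IH\'ES} 54 (1981), 123--201.

\end{thebibliography}

\end{document}
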